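\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\RP{{\mathbb{RP}}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Rep{\operatorname{Rep}}
\def\Diag{\operatorname{Diag}}
\def\interior{\operatorname{int}}
\def\Ccal{\mathcal C}
\def\Dcal{\mathcal D}
\def\Pcal{\mathcal P}
\def\Xcal{\mathcal X}

\begin{document}
\title{Limits of properly-convex holonomies via Perron--Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a properly convex $n$-manifold whose fundamental group $G$ is finitely generated and has no
non-trivial normal abelian subgroup. Assume that $M$ is closed, or that $\ZZ^{n-1}$ embeds in $G$ with
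infinite index. Cooper and Tillmann proved that the holonomies of properly convex $n$-manifolds with
fundamental group $G$ form a closed subset of $\Hom(G,\PGL(n+1,\RR))$.

We give a short proof by applying the Perron--Frobenius theorem to sums of group elements.
No domain is normalized, no limit of domains is taken, and irreducibility of the holonomy
comes out of the same argument. Their theorems on closedness in the character variety also follow.
\end{abstract}
\maketitle

For a finitely generated group $G$ and $n\ge 1$, write $\Rep(G)=\Hom(G,\PGL(n+1,\RR))$.
Let $\Ccal(G)\subset\Rep(G)$ be the set of representations that preserve a {\em properly convex domain}, meaning
a non-empty open subset of $\RP^n$ that is convex and bounded in some affine patch.
Let $\Dcal(G)\subset\Ccal(G)$ be the set of those that are discrete and faithful with torsion-free image.
These are the holonomies of properly convex $n$-manifolds with fundamental group $G$.

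Closedness of $\Dcal(G)$ is due to Choi and Goldman \cite{CG} for closed surfaces of negative Euler characteristic,
to Kim \cite{Kim} for closed hyperbolic $3$-manifolds, and to Benoist \cite{Ben3} for closed manifolds
whose group has trivial virtual center. Marseglia \cite{Mar} treated strictly convex manifolds of finite volume.
Our purpose is a simple proof of the following theorem of Cooper and Tillmann, \cite{CT1}(0.1).

\begin{theorem}\label{main}
Let $G$ be the fundamental group of a properly convex $n$-manifold $M$. Assume $G$ is finitely generated, and
its only normal abelian subgroup is trivial. If $M$ is closed, or if $G$ has a subgroup of infinite index
isomorphic to $\ZZ^{n-1}$, then $\Dcal(G)$ is a closed subset of $\Rep(G)$.
\end{theorem}

The hypotheses on $M$ and on $\ZZ^{n-1}$ serve only to keep $G$ from acting in a lower dimension.
So we prove a more general statement, which also contains the irreducibility theorem \cite{CT2}(0.2).

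\begin{theorem}\label{general}
Let $G$ be a finitely generated group whose only normal abelian subgroup is trivial. Assume $G$ has no free, properly
discontinuous action on $\RR^m$ with $m<n$. Then $\Dcal(G)$ is closed in $\Rep(G)$, and all its elements are irreducible.
\end{theorem}

The proof of (\ref{main}) in \cite{CT1} has two halves. First the domains are made to converge, using
spherical centers (found by a fixed point argument), John's ellipsoid theorem, and the box estimate.
Then the new limit representation is identified with the old one, using the irreducibility theorem,
which has its own proof in \cite{CT2}. A treatment of closed strictly convex manifolds by the box estimate
appears in \cite{CT3}. Here both halves are replaced by one inequality (\ref{estimate}) and a count of dimensions.
Apart from textbook material we quote only the Perron--Frobenius theorem and two theorems of Zassenhaus.
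The latter are used just for the standard lemma (\ref{chuckrow}), which \cite{CT1} also needs.

{\em Sketch Proof}.
If a linear group preserves the cone over a properly convex domain, then every non-negative combination of its
elements has its spectral radius as an eigenvalue. This condition makes no reference to the domain. It passes to
a limit $\rho$ of holonomies, and then to the direct sum of the irreducible subquotients of $\rho$.

Some of these irreducible blocks preserve a cone over a properly convex domain. Call the domains
$\Omega_1,\dots,\Omega_r$. The eigenvalue condition forces these blocks to dominate all the others in norm.
Hence they detect discreteness, and $G$ acts properly on $\Omega_1\times\cdots\times\Omega_r$.
This product is a cell of dimension less than $n$, unless there is only one block.
So $\rho$ is irreducible and preserves $\Omega_1\subset\RP^n$.\qed

The use of Zassenhaus's lemma, semisimplification, positive leading eigenvalues and cohomological dimension in
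this problem goes back to Benoist \cite{Ben3}. Spectral criteria for an {\em irreducible} group or semigroup
to preserve a cone are given by Benoist \cite{Ben0} and by Protasov \cite{Pro}.
Mejstrik and Protasov \cite{MP} work with the cone of non-negative combinations, and record the
eigenvalue condition as necessary for an invariant cone. What we add is the estimate that this condition yields for
semisimple representations, and its application to (\ref{general}).

The proofs of (\ref{main}) and (\ref{general}) are complete at the end of Section~\ref{sec:limits}.
Section~\ref{sec:char} recovers the results \cite{CT1}(3.2) and (3.3) on the character variety.
The application to generalized cusps, \cite{CT1}(0.2), is deduced there from (\ref{main}) and the theory of such cusps.
We do not revisit that deduction.

\section{Block Estimate}

Vector spaces are real, finite dimensional and normed, and $\|\cdot\|$ is the operator norm.
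Put $V=\RR^{n+1}$. A {\em cone} is a non-empty closed convex set $C$ with $tC\subset C$ for all $t\ge0$. It is {\em sharp}
if $C\cap -C=0$. The properly convex domains are the sets $\PP(\interior C)$ with $C$ a sharp cone that has
non-empty interior.

Say that $a\in\End V$ is {\em Perron} if its spectral radius is one of its eigenvalues. This is a closed
condition on $a$, because the spectral radius is continuous. The {\em Perron--Frobenius theorem} for cones \cite{Bir}
states that $a$ is Perron whenever $aC\subset C$ for some sharp cone $C$ with non-empty interior.

\begin{definition}
A representation $\sigma:G\to\GL V$ is {\em Perron} if every finite sum $\sum t_g\,\sigma(g)$ with all $t_g\ge0$ is Perron.
\end{definition}

Thus a representation that preserves a sharp cone with non-empty interior is Perron, and conjugates and limits of Perron
representations are Perron. The sums matter: every rotation of $\RR^3$ is Perron, but the half-turns
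about the three coordinate axes add up to $-I$.

Call a $G$-module {\em positive} if it contains a non-zero, sharp, $G$-invariant cone. If the module is irreducible then
this cone spans it, and so has non-empty interior.

\begin{lemma}\label{summand}
If a direct sum of $G$-modules is positive, then so is one of the summands.
\end{lemma}
\begin{proof}
By induction it is enough to consider a non-zero sharp invariant cone $C\subset E_1\oplus E_2$.
If $C\cap E_1\ne0$ then $E_1$ is positive. Otherwise, by compactness, the projection $\pi$ to $E_2$ satisfies
$|\pi x|\ge\epsilon|x|$ on $C$ for some $\epsilon>0$. So the invariant set $\pi C$ is non-zero and closed, and is therefore a cone.
If $x,y\in C$ and $\pi x=-\pi y$, then $x+y\in C\cap E_1=0$, so $x=0$ because $C$ is sharp.
Hence $\pi C$ is sharp and $E_2$ is positive.
\end{proof}

Suppose $\sigma:G\to\GL V$ is {\em semisimple}, so that $V=V_1\oplus\cdots\oplus V_\ell$ with each {\em block} $V_i$
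invariant and irreducible. Number the blocks so that the positive ones are $V_1,\dots,V_r$, and set
$$W=V_1\oplus\cdots\oplus V_r,\qquad W'=V_{r+1}\oplus\cdots\oplus V_\ell .$$

\begin{lemma}[block estimate]\label{estimate}
If $\sigma$ is semisimple and Perron, then $r\ge1$ and there is $K>0$ such that
$$\|\sigma(g)\|\le K\cdot\|\sigma(g)|_W\|\qquad\text{for all }g\in G.$$
\end{lemma}
\begin{proof}
Let $G$ act on $\End V$ by $g\cdot a=\sigma(g)a$. This module is a direct sum of copies of $V$, one for each column,
so it is semisimple. Let $A\subset\End V$ be the algebra spanned by $\sigma(G)$, and let $P\subset A$ be the closure of the
set of non-negative combinations of elements of $\sigma(G)$. Then $P$ is an invariant cone, and all its elements are Perron.

We claim that $P$ is sharp. The set $L=P\cap-P$ is a submodule of $A$, so $A=L\oplus L'$ for some submodule $L'$.
Both are left ideals of $A$. Write $I=e+e'$ with $e\in L$ and $e'\in L'$. For $a\in L$ we have
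$$a-ae=ae'\in L\cap L'=0 .$$
Thus $L=Le$ and $e^2=e$. If $e\ne0$, then $-e\in P$ has spectral radius $1$ and eigenvalues in $\{0,-1\}$, so it is not
Perron. Hence $e=0$ and $L=0$, as claimed.

Elements of $P$ preserve $W$ and $W'$. So $J=\{a\in P: a|_W=0\}$ is a sharp invariant cone in $\End W'$.
The module $\End W'$ is a direct sum of copies of $V_{r+1},\dots,V_\ell$, none of which is positive. By (\ref{summand}), $J=0$.
In particular $W\ne0$, since $I\in P$. Moreover $\|a|_W\|$ does not vanish on the compact set
$\{a\in P:\|a\|=1\}$, so it has a positive minimum $1/K$ there.
\end{proof}

\section{Products of Domains}

The first lemma is the familiar reason why the automorphism group of a properly convex domain acts properly.

\begin{lemma}\label{interior}
Let $C$ be a sharp cone and let $B\subset\interior C$ be compact. There is $K>0$ such that
$\|a\|\le K\cdot|av|$ for every $v\in B$ and every linear map $a$ with $aC\subset C$.
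\end{lemma}
\begin{proof}
If not, compactness gives $v\in B$ and $a$ with $\|a\|=1$ and $aC\subset C$ and $av=0$.
Then $\pm ax=a(v\pm x)\in C$ for all small $x$. Since $C$ is sharp, $a=0$, a contradiction.
\end{proof}

Keep the notation of (\ref{estimate}). For $i\le r$ choose a non-zero sharp invariant cone $C_i\subset V_i$,
and let $\Omega_i=\PP(\interior C_i)\subset\PP V_i$. This is a point when $\dim V_i=1$. Then $G$ acts on
$$X=\Omega_1\times\cdots\times\Omega_r\ \cong\ \RR^{\dim W-r}.$$
Let $\SL^{\pm}V$ be the group of linear maps with determinant $\pm1$.

\begin{proposition}[proper action]\label{proper}
Let $G$ be finitely generated and torsion-free, with trivial center. If $\sigma:G\to\SL^{\pm}V$ is
discrete, faithful, semisimple and Perron, then $G$ acts freely and properly discontinuously on $X$.
\end{proposition}
\begin{proof}
Put $\tau(g)=\sigma(g)|_W$. A discrete subgroup of $\SL^{\pm}V$ is closed in $\End V$, so its bounded subsets are finite.
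By (\ref{estimate}),
\begin{equation}\tag{$*$}
\text{every subset of $G$ on which $\tau$ is bounded is finite.}
\end{equation}
In particular $\ker\tau$ is finite, hence trivial.

Suppose there are distinct $g_1,g_2,\dots\in G$ and a compact $Y\subset X$ with $g_kY\cap Y\ne\emptyset$ for all $k$.
Let $B_i\subset\interior C_i$ be the compact set of unit vectors lying over the image of $Y$ in $\Omega_i$.
Some positive multiple $a_{i,k}$ of $\sigma(g_k)|_{V_i}$ sends a point of $B_i$ into $B_i$.
By (\ref{interior}) both $a_{i,k}$ and $a_{i,k}^{-1}$ are bounded. Pass to a subsequence so that $a_{i,k}$ converges
in $\GL V_i$ for each $i\le r$.

The element $h_k=g_k^{-1}g_{k+1}\ne1$ acts on $V_i$ as a scalar multiple of $a_{i,k}^{-1}a_{i,k+1}$, and the latter tends
to $I$. Scalars cancel in a commutator, so $\tau([h_k,s])\to I$ for each $s\in G$. By $(*)$ this sequence takes only
finitely many values, and since $\tau$ is injective, $[h_k,s]=1$ for large $k$. Letting $s$ run over a finite
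generating set shows that $h_k$ is central for large $k$, a contradiction.
So the action is properly discontinuous. Point stabilizers are then finite, hence trivial.
\end{proof}

\section{Limits of holonomies}\label{sec:limits}

The next lemma is a well known form of Chuckrow's theorem; see \cite{GM} and \cite{CT2}(2.2).
For completeness we recall how it follows from two theorems of Zassenhaus \cite{Zas}, which may also be found in
\cite{Rag}, Chapter~8, and \cite{Weh}, Chapter~3.
\begin{itemize}
\item[(Z1)] There is an open neighborhood $U$ of $I$ in $\GL V$ such that $\Gamma\cap U$ generates a nilpotent group
for every discrete subgroup $\Gamma\subset\GL V$.
\item[(Z2)] A subgroup of $\GL V$ is solvable if all its finitely generated subgroups are.
\end{itemize}

\begin{lemma}\label{chuckrow}
If $G$ has no non-trivial normal abelian subgroup, then a limit $\rho$ of discrete faithful representations
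$\rho_k:G\to\GL V$ is discrete and faithful.
\end{lemma}
\begin{proof}
Let $H$ be the identity component of the Lie group $\overline{\rho(G)}$. Then $N=\rho^{-1}(H)$ is normal in $G$, and
$\rho(N)$ is dense in $H$. Put $S=N\cap\rho^{-1}(U)$. Since $H$ is connected, $\rho(\langle S\rangle)$ is dense in $H$.
So for each $g\in N$ there is $h\in\langle S\rangle$ with $h^{-1}g\in S$, and therefore $S$ generates $N$.

A finite subset of $S$ is sent into $U$ by $\rho_k$ for large $k$, so it generates a nilpotent group by (Z1).
Hence $N\cong\rho_1(N)$ is solvable by (Z2). If $N\ne1$, the last non-trivial term of its derived series is abelian and
normal in $G$. Thus $N=1$, which gives $\ker\rho=1$ and $H=1$.
\end{proof}

Every $\rho:G\to\GL V$ is block upper triangular in some basis, with irreducible diagonal blocks.
Its block diagonal part is the {\em semisimplification} of $\rho$. This is the limit as $t\to\infty$ of the conjugates of
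$\rho$ by $\Diag(tI,t^2I,\dots,t^\ell I)$.

\begin{proof}[Proof of (\ref{general})]
Suppose $\rho_k\in\Dcal(G)$ converge to $\rho$. In particular $G$ is torsion-free.
Choose a sharp cone lying over a domain preserved by $\rho_k$. Each $\rho_k(g)$ has exactly one
representative in $\SL^{\pm}V$ that preserves this cone. This defines a lift $\tilde\rho_k:G\to\SL^{\pm}V$ that is
discrete, faithful and Perron. Since $G$ is finitely generated and $\SL^{\pm}V\to\PGL V$ is a double cover,
a subsequence of $\tilde\rho_k$ converges to a lift $\tilde\rho$ of $\rho$.

By (\ref{chuckrow}) the set of discrete, faithful, Perron representations $G\to\SL^{\pm}V$ is closed.
It is also invariant under conjugation. So it contains $\tilde\rho$, and also the semisimplification $\sigma$ of $\tilde\rho$.
The center of $G$ is normal and abelian, hence trivial. By (\ref{proper}), $G$ acts freely and properly discontinuously on
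$X\cong\RR^{\dim W-r}$. The hypothesis on $G$ now gives
$$n\le\dim W-r,\qquad\text{where}\quad \dim W\le n+1\quad\text{and}\quad r\ge1 .$$
Hence $r=1$ and $V=W=V_1$. Thus $\tilde\rho=\sigma$ is irreducible, and $X=\Omega_1$ is a properly convex
domain in $\RP^n$ on which $G$ acts via $\rho$, freely and properly discontinuously. So $\rho\in\Dcal(G)$.
Constant sequences show that every element of $\Dcal(G)$ is irreducible.
\end{proof}

What remains is the usual homological argument, as in \cite{CT2}(2.5).

\begin{proof}[Proof of (\ref{main})]
Suppose $G$ acts freely and properly discontinuously on $\RR^m$. By (\ref{general}) it suffices to show $m\ge n$.
The manifolds $\RR^m/G$ and $M$ are aspherical with the same fundamental group, so they are homotopy equivalent.
If $M$ is closed then $H_n(\RR^m/G;\ZZ_2)\ne0$, so $m\ge n$.

If $\ZZ^{n-1}\subset G$ has infinite index, then $Q=\RR^m/\ZZ^{n-1}$ is an infinite cover of $\RR^m/G$.
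So $Q$ is a connected non-compact $m$-manifold, and $H_j(Q;\ZZ_2)=0$ for $j\ge m$. But $Q$ has the homotopy type of
an $(n-1)$-torus, so $H_{n-1}(Q;\ZZ_2)\ne0$. Hence $n-1<m$.
\end{proof}

\section{The character variety}\label{sec:char}

The block estimate also gives a converse to the Perron--Frobenius theorem, with no assumption of discreteness.

\begin{proposition}\label{converse}
A semisimple Perron representation $\sigma:G\to\GL V$ preserves a sharp cone with non-empty interior.
\end{proposition}
\begin{proof}
The cone $C_W=C_1+\cdots+C_r$ is sharp and invariant. Choose $v$ in its interior relative to $W$, and a linear functional
$f$ on $V$ with $f(x)\ge|x|$ on $C_W$. By (\ref{estimate}), and (\ref{interior}) applied in $W$, there is $\epsilon>0$ with
$f(\sigma(g)v)\ge2\epsilon\|\sigma(g)\|$ for all $g$. Put $\eta=\epsilon/\|f\|$ and $\delta=\epsilon/(|v|+\eta)$.
If $y\in V$ and $|y-v|\le\eta$, then
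$$f(\sigma(g)y)\ge\epsilon\|\sigma(g)\|\ge\delta\,|\sigma(g)y| .$$
So the invariant cone $\{y\in V: f(\sigma(g)y)\ge\delta\,|\sigma(g)y|\text{ for all }g\in G\}$
has $v$ in its interior. Taking $g=1$ shows that it is sharp.
\end{proof}

Semisimplification is defined in the same way for projective representations. The {\em character variety} $\Xcal(G)$ is the
quotient space of $\Rep(G)$ in which representations with conjugate semisimplifications are identified;
see \cite{CLM}, Section~2. Let $\chi:\Rep(G)\to\Xcal(G)$ be the quotient map.

\begin{theorem}[\cite{CT1}(3.2), (3.3)]
For every finitely generated group $G$ the set $\chi(\Ccal(G))$ is closed in $\Xcal(G)$.
If $G$ has no non-trivial normal abelian subgroup, then $\chi(\Dcal(G))$ is closed too.
\end{theorem}
\begin{proof}
Let $\Pcal\subset\Rep(G)$ be the set of representations that have a Perron lift to $\SL^{\pm}V$.
As in the proof of (\ref{general}), $\Pcal$ is closed and contains $\Ccal(G)$. Taking block diagonal parts is a
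bijection from the lifts of $\rho$ to the lifts of its semisimplification, and it does not change the eigenvalues of
any linear combination. So $\Pcal$ is a union of fibers of $\chi$, and $\chi(\Pcal)$ is closed.
By (\ref{converse}), $\chi(\Pcal)=\chi(\Ccal(G))$.

For the second statement we may assume $G$ is torsion-free, since otherwise $\Dcal(G)$ is empty.
Let $\Pcal'\supset\Dcal(G)$ be the set of representations with a discrete, faithful, Perron lift. It is closed by
(\ref{chuckrow}). If a lift is discrete and faithful then so is its block diagonal part, again by (\ref{chuckrow}).
The converse holds because taking the block diagonal part is a continuous homomorphism. So $\Pcal'$ is a union of
fibers of $\chi$. A semisimple element of $\Pcal'$ lies in $\Ccal(G)$ by (\ref{converse}). It is discrete and faithful
because its lift has discrete torsion-free image, which cannot contain $-I$. Hence $\chi(\Dcal(G))=\chi(\Pcal')$ is closed.
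\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Ben0} Y.~Benoist. Automorphismes des c\^ones convexes. {\em Invent. Math.} 141 (2000), 149--193.

\bibitem{Ben3} Y.~Benoist. Convexes divisibles III. {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 38 (2005), 793--832.

\bibitem{Bir} G.~Birkhoff. Linear transformations with invariant cones. {\em Amer. Math. Monthly} 74 (1967), 274--276.

\bibitem{CG} S.~Choi and W.~M.~Goldman. Convex real projective structures on closed surfaces are closed.
{\em Proc. Amer. Math. Soc.} 118 (1993), 657--661.

\bibitem{CLM} S.~Choi, G.-S.~Lee and L.~Marquis. Deformations of convex real projective manifolds and orbifolds.
arXiv:1605.02548.

\bibitem{CT1} D.~Cooper and S.~Tillmann. The space of properly-convex structures. arXiv:2009.06568.

\bibitem{CT2} D.~Cooper and S.~Tillmann. On properly convex real-projective manifolds with generalized cusps.
arXiv:2009.06569.

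\bibitem{CT3} D.~Cooper and S.~Tillmann. The space of strictly convex real-projective structures on a closed manifold.
arXiv:2009.06582.

\bibitem{GM} W.~M.~Goldman and J.~J.~Millson. Local rigidity of discrete groups acting on complex hyperbolic space.
{\em Invent. Math.} 88 (1987), 495--520.

\bibitem{Kim} I.~Kim. Rigidity and deformation spaces of strictly convex real projective structures on compact manifolds.
{\em J. Differential Geom.} 58 (2001), 189--218.

\bibitem{Mar} S.~Marseglia. {\em Vari\'et\'es projectives convexes de volume fini}. Thesis, Universit\'e de Strasbourg, 2017.

\bibitem{MP} T.~Mejstrik and V.~Yu.~Protasov. Constructive solution of the common invariant cone problem. arXiv:2505.01229.

\bibitem{Pro} V.~Yu.~Protasov. Perron matrix semigroups. arXiv:2502.10571.

\bibitem{Rag} M.~S.~Raghunathan. {\em Discrete subgroups of Lie groups}. Springer, 1972.

\bibitem{Weh} B.~A.~F.~Wehrfritz. {\em Infinite linear groups}. Springer, 1973.

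\bibitem{Zas} H.~Zassenhaus. Beweis eines Satzes \"uber diskrete Gruppen.
{\em Abh. Math. Sem. Univ. Hamburg} 12 (1938), 289--312.

\end{thebibliography}

\end{document}
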